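\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcounter{count}
\newtheorem{thm}[count]{Theorem}
\newtheorem{lemma}[count]{Lemma}
\newtheorem{cor}[count]{Corollary}
\newtheorem{defn}[count]{Definition}
\newcommand{\Read}{\textsc{Read}}
\newcommand{\Fold}{\textsc{Fold}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}

\title{Compressed Subgroups of Surface Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm for the fully compressed subgroup membership problem in the fundamental group of a closed orientable surface of genus at least two. The input consists of straight-line programs for elements $w_0,w_1,\ldots,w_k$, and the task is to decide whether $w_0\in\langle w_1,\ldots,w_k\rangle$. Both $k$ and the genus are part of the input. Linton solved this problem in free groups for fixed $k$, and Holt, Lohrey and Schleimer solved the case $k=0$ in hyperbolic groups. The known membership algorithms for surface groups need the words written out, which takes exponential time. Our algorithm alternates between folding a graph and applying the surface relation. Using a potential that resembles the gap potential of mergeable dictionaries, we show that the number of alternations is polynomial in $k$ and only logarithmic in the length of the words. The result extends to cocompact Fuchsian groups and to amalgams of two free groups over maximal cyclic subgroups.
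\end{abstract}

\section{Introduction}

Fix a finitely generated group, and suppose that its elements are presented by \emph{straight-line programs} (SLPs), which are context-free grammars that derive a single word. That word can be exponentially longer than the grammar. Given SLPs for $w_1,\ldots,w_k$, we would like to answer the following queries about $H=\langle w_1,\ldots,w_k\rangle$:

\begin{itemize}
\item \textsc{Member}$(w_0)$: Decides whether the element $w_0$, also given by an SLP, lies in $H$.
\item \textsc{Index}: Computes the index of $H$, or reports that it is infinite.
\end{itemize}

The first query is the \emph{fully compressed subgroup membership problem}. We answer both in deterministic polynomial time for closed orientable surfaces of genus at least two (Theorem~\ref{thm:main}). To our knowledge, no polynomial bound was known even for genus two and $k=2$. A surface group differs from a free group in that its Cayley graph is not a tree. Two geodesics can run side by side for an exponentially long time without sharing an edge, so comparing words is not enough to recognize that they should be merged.

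We begin with an outline of the method and of the earlier work behind it. The later sections contain the proofs.

\subsection{High-Level Description}

In a free group, membership is decided by Stallings folding~\cite{Sta}. One draws the generators as loops at a base point, and then identifies edges that have the same origin and label. Zipping two long paths together in this way interleaves the branch points that lie on them. It is a merge of two sorted sets, and the unbranched paths are the gaps between consecutive keys.

Iacono and \"Ozkan~\cite{IO} pay for interleaved merges with the sum of the logarithms of the gaps. They also let the gap sizes steer the computation, so that work is done at the scale at which this potential falls. We follow them in paying for merges with a potential. The sum of logarithms cannot be used as it stands, because folding keeps creating and destroying branch points. In Section~\ref{sec:rounds} we use a related sum over scales, and make each term insensitive to subdivision. Handling the gaps from shortest to longest then finishes any folding process in a number of rounds that is logarithmic in the size of the graph. Section~\ref{sec:compressed} implements these rounds on compressed graphs.

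A surface group has a relation $t^{-1}ut=v$, which folding ignores. If two $t$-edges begin at points joined by $u^j$, then their other ends ought to be joined by $v^j$. Our algorithm, given in Section~\ref{sec:algorithm}, folds, adds the missing paths, and repeats. The difficulty is to bound the number of repetitions, as there are exponentially many $t$-edges. We first slide each $t$-edge to a position determined by its neighbours, which confines disagreement between parallel paths to a few places. In Section~\ref{sec:analysis} we then apply the potential a second time, to a graph whose edges are whole families of parallel $t$-edges. This shows that $\OO(k^7\log N)$ added paths suffice for words of total length $N$.

\subsection{Relationship to existing work}

\subsubsection{Gap potentials}

The sum of the logarithms of gaps was used by Farach and Thorup~\cite{FT} and by Georgiadis et al.~\cite{GKSTW} before Iacono and \"Ozkan tied it to the cost of each step. Sums of logarithms of widths also drive the orbit-counting algorithm of Agol, Hass and Thurston~\cite{AHT} and the curve tracing of Erickson and Nayyeri~\cite{EN}. The function $c$ in Section~\ref{sec:potential} is essentially the depth of a free factor system in the sense of Handel and Mosher~\cite{HM}.

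\subsubsection{Compressed words in groups}

The compressed word problem is solvable in polynomial time in free groups~\cite{Loh06}, in surface groups~\cite{Schl}, and in all hyperbolic groups~\cite{HLS}. Results on compressed \emph{generators} have centred on free and virtually free groups. Lohrey~\cite{Loh21} treats products of explicit words with binary exponents. He asked about general SLPs in free groups, and Linton~\cite{Lin} gave a polynomial bound for each fixed number of generators. Kapovich~\cite{Kap} has recently applied Linton's algorithm to primitivity testing.

Our algorithm adds generators as it runs, so it needs a folding routine whose exponent does not depend on their number. Section~\ref{sec:compressed} proves such a routine in full, as a tool for the surface problem. Its \Read{} operation is a search version, for folded graphs, of Je\.z's theorem on deterministic automata with compressed labels~\cite{Jez}. We give a direct proof because we need to know where the reading stops.

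\subsubsection{Folding beyond free groups}

For explicit words, membership in surface groups is well understood~\cite{Schupp,KMW}. Our rule for adding paths is a form of the folding of graphs of groups described by Kapovich, Weidmann and Myasnikov~\cite{KWM}. The idea of choosing words so that a problem in a hyperbolic group almost lifts to a free group is due to Rips and Sela~\cite{RS}; the choice made here is a much simpler one. Our contribution is the logarithmic bound on how often the rule is needed.

\subsection{Future Work}

Our proof uses a single splitting over a malnormal cyclic subgroup, with free vertex groups. We expect the result to extend to all hyperbolic graphs of free groups with cyclic edge groups, and to limit groups, but we do not prove this. We have also made no attempt to optimize the exponent.

\section{A Heuristic for Folding and the $\OO(W^3\log N)$ Bound}
\label{sec:rounds}

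Graphs may have loops and multiple edges. We write $|X|$ for the number of edges of a graph $X$, and $b(X)$ for its first Betti number. An edge consists of two half-edges, and the \emph{far end} of one of them is the vertex at the other. Logarithms are binary. Since the argument of this section is needed twice, we state it abstractly.

\begin{defn}
A \emph{folding system} is a set of states. Each state has a finite connected graph $Q$, a nonempty set of vertices called \emph{anchors}, and a set of \emph{conflicts}. The other vertices are \emph{light}. The \emph{weight} of the state is $2b(Q)$ plus the number of anchors. A conflict is either one half-edge at an anchor, or a pair of half-edges of different edges at the same vertex. Any conflict can be resolved, which produces another state. We require the following.
\begin{description}
\item[(F0)] Every light vertex has degree at least two, and there is no conflict at a light vertex of degree two.
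\item[(F1)] Resolving a single half-edge whose far end is light collapses its edge into the anchor. Resolving a pair whose far ends are distinct and not both anchors identifies the two edges and their far ends. These steps are called \emph{regular}, and the new anchors are the images of the old ones. Every other step is called a \emph{break}. A break lowers the weight and does not increase $|Q|$.
\item[(F2)] Let $S$ be a subgraph that contains all anchors and no conflict, and let $f$ be an edge with exactly one end in $S$. If $S\cup f$ contains a conflict, then after it is resolved the image of $S$ contains no conflict.
\end{description}
\end{defn}

A regular step is a homotopy equivalence, preserves the weight, and removes one edge. The step in (F2) is regular, and we say that it \emph{absorbs} $f$ into $S$. Let $W$ be the initial weight, and let $N\ge2$ bound the initial number of edges.

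\subsection{The Shortest-Arc-First Heuristic}
\label{sec:heuristic}

An \emph{arc} is a maximal path whose interior vertices are light and have degree two. Suppose there are $s$ arcs, $h$ anchors, and $n_3$ light vertices of degree at least three. Then $s=b(Q)-1+h+n_3$ and $3n_3\le 2s$, so $s<3W$.

The heuristic works in \emph{rounds}. At the start of a round, sort the arcs $e_1,\ldots,e_s$ by nondecreasing length. Let $\Delta_i$ be obtained from the union of the anchors and $e_1,\ldots,e_i$ by repeatedly deleting light vertices of degree at most one. Thus $\Delta_0$ is the set of anchors, and $\Delta_s=Q$ by (F0). If $\Delta_i\neq\Delta_{i-1}$, then $\Delta_i$ contains $e_i$. Reversing the deletions that define $\Delta_{i-1}$ shows that $\Delta_i$, without the interior of $e_i$, can be built from $\Delta_{i-1}$ by adding isolated vertices and pendant arcs.

During the round we maintain a conflict-free subgraph $S$, the image of the part processed so far. Initially $S=\Delta_0$. To \emph{attach} a pendant piece of an arc, take its edges in order. Absorb an edge if it makes a conflict with $S$, and otherwise add it to $S$. By (F0), the absorbed edges form a prefix of the piece. For $i=1,\ldots,s$, if $\Delta_i\ne\Delta_{i-1}$, do the following.

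\begin{enumerate}
\item Process $\Delta_i$ without the interior of $e_i$, by adding isolated vertices and attaching arcs.
\item Write $e_i=f_1\cdots f_p\,f\,g_q\cdots g_1$, where $p=\lfloor(|e_i|-1)/2\rfloor$ and $q\ge p$. Attach $f_1,\ldots,f_p$ from one end, and then $g_1,\ldots,g_q$ from the other.
\item If $S\cup f$ contains no conflict, add $f$ to $S$. Otherwise resolve one such conflict and end the round.
\end{enumerate}

If the round gets through all the arcs, no conflict is left and we stop. Otherwise its last step is either a break or regular. In the latter case we call the round \emph{shrinking}.

\begin{lemma}
\label{lem:shrink}
If a shrinking round ends at index $i$, then the image of $\Delta_i$ has at most $|\Delta_i|-|e_i|/2$ edges.
\end{lemma}

\begin{proof}
Suppose that Step 2 absorbs $\alpha$ of the edges $f_1,\ldots,f_p$ and $\beta$ of the edges $g_1,\ldots,g_q$. We claim that $\alpha+\beta\ge p$. This is clear if $\alpha=p$ or $\beta=q$, so assume neither holds.

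The common vertex of $f$ and $g_q$ is then light and has degree two. Hence the conflict in Step 3 is at the common vertex $x$ of $f_p$ and $f$. By (F0), $x$ must have been identified with another vertex, so it lies on the walk traced in $S$ by $g_1,\ldots,g_\beta$. That walk starts in the part of $S$ that existed before Step 2. The vertex $x$ is the tip of a pendant path of $p-\alpha$ edges attached to that part. Therefore $\beta\ge p-\alpha$, proving the claim.

Step 3 removes one more edge, and $p+1\ge|e_i|/2$. All steps of the round take place within the image of $\Delta_i$.
\end{proof}

\subsection{The Potential Function}
\label{sec:potential}

For a subgraph $X$, let
\[
c(X)=2b(X)-(\text{number of components of }X)=b(X)+|X|-(\text{number of vertices of }X).
\]
For $0\le j\le\log N$, define
\[
\varphi_j(Q)=\min_X\left(\frac{|X|}{6W\,2^j}+c(Q)-c(X)\right),
\qquad\text{and let}\qquad \Phi(Q)=\sum_j\varphi_j(Q).
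\]
The minimum is over all subgraphs $X$ that contain the anchors. We have $c(X)\le c(Q)$, and we may take $X=\Delta_0$. So $0\le\varphi_j<W$.

To see the connection with mergeable dictionaries, let $Q$ consist of loops of lengths $g_1,g_2,\ldots$ at a single anchor. Then $\varphi_j=\sum_i\min(2,g_i/(6W2^j))$. A loop with $g_i\ge 6W$ contributes $2\log(g_i/6W)+\OO(1)$ to $\Phi$, so $\Phi$ is a sum of logarithms of gaps.

\subsection{The Bound on the Number of Rounds}

\begin{lemma}
\label{lem:potential}
A shrinking round lowers $\Phi$ by at least $1/(12W)$.
\end{lemma}

\begin{proof}
The round is a homotopy equivalence $Q\to Q'$, so $c(Q')=c(Q)$. Let $X'$ be the image of a subgraph $X$. The injection $H_1(X)\to H_1(Q)\cong H_1(Q')$ factors through $H_1(X')$, so $b(X')\ge b(X)$. Also, $X'$ has no more components or edges than $X$. Hence $c(X')\ge c(X)$, and no $\varphi_j$ increases.

Let the round end at index $i$, choose $j$ with $2^j\le|e_i|<2^{j+1}$, and let $X$ attain the minimum in $\varphi_j(Q)$. We claim that $\Delta_i\subseteq X$. Suppose not, and add $\Delta_i$ to $X$. Every new vertex is light, so it meets at least two new half-edges. There are thus at least as many new edges as new vertices. If the numbers are equal, the new part is a nonempty union of cycles and $b$ increases. In either case $c$ increases by at least one. But fewer than $3W|e_i|<6W2^j$ edges were added, which contradicts the choice of $X$.

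Lemma~\ref{lem:shrink} now gives $|X'|\le|X|-2^{j-1}$. So $\varphi_j$ falls by at least $1/(12W)$.
\end{proof}

\begin{thm}
\label{thm:rounds}
In any folding system, the heuristic reaches a state without conflicts after $\OO(W^3\log N)$ rounds, of which fewer than $W$ end in a break.
\end{thm}

\begin{proof}
Each break lowers the weight, and regular steps preserve it. We always have $0\le\Phi\le W(1+\log N)$. By Lemma~\ref{lem:potential}, there are at most $12W^2(1+\log N)$ consecutive shrinking rounds.
\end{proof}

\section{Compressed Graphs with Extended Operations}
\label{sec:compressed}

\subsection{Compressed Graphs}

In a \emph{labelled graph}, each oriented edge carries a letter, and its reverse carries the inverse letter. The graph is \emph{folded} if no two oriented edges have the same origin and label. In a folded graph, let $p\cdot x$ denote the end of the path from $p$ that spells the reduced word $x$, if there is one. The partial map $p\mapsto p\cdot x$ is injective.

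A \emph{compressed graph} consists of \emph{nodes} joined by \emph{strands}. Each strand carries a nonempty reduced word given by an SLP, and stands for a path spelling that word. A vertex inside a strand is specified by its offset.

We use the following polynomial-time operations on SLPs: computing lengths, inverses and factors; computing longest common prefixes~\cite{Pla,Loh12}; computing the least period~\cite{Lif}; and free reduction~\cite{Loh06,Schl}.

\subsection{Extended Operations}

\begin{itemize}
\item \Read$(S,p,w)$: Takes a folded compressed graph $S$, a vertex $p$, and an SLP for a reduced word $w$. Returns the length of the longest prefix $x$ of $w$ for which $p\cdot x$ exists, and the vertex $p\cdot x$.
\item \Fold$(Y)$: Takes a connected compressed graph $Y$. Returns its folded quotient as a compressed graph, together with the images of the nodes of $Y$. Each output strand comes with a \emph{lift}, which is a piece of an input strand that is mapped onto it.
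\end{itemize}

\subsection{The Analysis of the Extended Operations}

Call a word $x$ \emph{aperiodic} if its least period exceeds $|x|/4$. Call $(p,x)$ a \emph{crossing} if $p\cdot x$ exists and the path to it contains a node.

\begin{lemma}
\label{lem:crossings}
Let $S$ be folded and have $m$ strands, and let $x$ be a nonempty aperiodic reduced word. Then $(p,x)$ is a crossing for $\OO(m^2(1+\log|x|))$ vertices $p$.
\end{lemma}

\begin{proof}
At most $2m$ such vertices are nodes. From any other such $p$, the path follows an oriented strand to its end, reaching it after $\delta(p)\le|x|$ steps. Fix the oriented strand and an integer $i$, and sort the vertices with $2^i\le\delta(p)<2^{i+1}$ by $\delta$. It suffices to show that there are $\OO(m)$ of them.

Call consecutive vertices $p,p'$ \emph{close} if $d=\delta(p)-\delta(p')$ satisfies $0<d\le2^{i-1}$. At most one consecutive pair is not close. For a close pair we have $p'=p\cdot x[1..d]$, and $x[1..2^i]$ has period $d$. Let $\pi$ be the least period of $x[1..2^i]$. By the Fine--Wilf theorem, $\pi$ divides $d$. Let $\ell$ be the length of the longest prefix of $x$ with period $\pi$.

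If $\ell=|x|$, then $d\ge\pi>|x|/4\ge2^{i-2}$, so there are at most three close pairs. Otherwise consider the vertex
\[
z=p\cdot x[1..\ell]=p'\cdot x[1..\ell-d].
\]
Both paths enter $z$ by the letter $x[\ell]$. They leave it by the different letters $x[\ell+1]$ and $x[\ell+1-d]$. As $x$ is reduced, $z$ has degree at least three and is a node. The number $\ell$ does not depend on the pair, and $p\mapsto z$ is injective. So there are at most $2m$ close pairs.
\end{proof}

\begin{lemma}
\label{lem:read}
\Read{} can be implemented in polynomial time.
\end{lemma}

\begin{proof}
Put the SLP in Chomsky normal form, with $n$ nonterminals, and identify each nonterminal with its word. Let $K$ be the bound of Lemma~\ref{lem:crossings} for length $|w|$. If a nonterminal $X$ has least period $\pi\le|X|/4$, write $X=U^qV$, where $U$ and $V$ are prefixes of $X$ with $|U|=2\pi\le|V|<4\pi$. By the Fine--Wilf theorem, $U$ and $V$ also have least period $\pi$, so they are aperiodic. Each is a proper prefix of $X$, and hence a concatenation of at most $n$ earlier nonterminals. We read these $\OO(n)$ words recursively. As soon as any call gets stuck, the whole computation returns.

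To read an aperiodic word $x$ from $p$, first use a common-prefix computation to see whether the reading ends before it meets a node. If it does not, look up $(p,x)$ in a table. If there is no entry, \emph{expand} $x$: read its constituents in turn, or its single letter directly, and record the result. A successful expansion is a crossing. So each word is expanded at most $K+1$ times in all.

To read $U^qV$, repeat two steps while copies of $U$ remain. First, by a common-prefix computation, skip all the next copies that can be read without meeting a node. Then read one copy by a recursive call, which either gets stuck or is a crossing. Within $K+1$ such calls, a starting vertex repeats unless the loop has ended. At that point, reduce the remaining exponent modulo the number of copies read between the two visits. At most $K$ further calls are then needed. Finally read $V$.

There are $\OO(nK)$ expansions, and each leads directly to $\OO(nK)$ calls on aperiodic words.
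\end{proof}

\begin{lemma}
\label{lem:fold}
\Fold{} can be implemented in time polynomial in the number of strands and the size of their SLPs.
\end{lemma}

\begin{proof}
Let $Y$ have $m$ strands. Take as states the graphs obtained from $Y$ by folds. The anchors are the images of the nodes of $Y$, and a conflict is a pair of oriented edges with the same origin and label. Every light vertex is interior to the image of an input strand, which spells a reduced word. This gives (F0). A fold that is not regular either merges two anchors or lowers $b$, which gives (F1). Property (F2) holds because absorbing a pendant edge leaves $S$ unchanged. Since $W=\OO(m)$, Theorem~\ref{thm:rounds} bounds the number of rounds by $\OO(m^3\log N)$, where $N$ is the total length of the strands.

At the start of each round we store one strand per arc, labelled by a lift. To attach a path, call \Read{} in $S$, subdivide $S$ at the returned vertex, and hang the unread suffix there. If nothing is left unread, identify the end of the path with that vertex. Step 3 involves a single letter and is a local update. A round therefore makes $\OO(m)$ calls to \Read{} on graphs with $\OO(m)$ strands, and subdividing preserves lifts.

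After the round we merge the strands along each arc. The image of an input strand does not backtrack and ends at anchors, so it traverses completely any arc that it enters. A lift of one part of an arc thus extends to a lift of the whole arc. All labels remain factors of input labels or their inverses, so their SLPs do not grow from round to round.
\end{proof}

\section{Our Algorithm}
\label{sec:algorithm}

Let $A$ be a free group of finite rank. Let $u$ and $v$ be nonempty cyclically reduced words of the same length. Assume that neither is a proper power and that $u$ is not conjugate to $v^{\pm1}$. We work in the fixed group
\[
G=\langle A,t\mid t^{-1}ut=v\rangle ,
\]
and hidden constants may depend on $G$. Section~\ref{sec:main} embeds surface groups in such a group.

A \emph{pinch} is a word $t^{-1}yt$ with $y\in\langle u\rangle$, or $tyt^{-1}$ with $y\in\langle v\rangle$, where $y$ is a word in the generators of $A$. We use three known facts.
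\begin{itemize}
\item The group $A$ embeds in $G$, and a word that contains $t^{\pm1}$ and represents $1$ contains a pinch. This is Britton's lemma~\cite{LS}.
\item The group $G$ is hyperbolic, since $\langle u\rangle$ and $\langle v\rangle$ are malnormal in $A$ and their conjugates meet each other trivially~\cite{KM}.
\item In a fixed hyperbolic group with any finite generating set, an SLP can be converted in polynomial time to an SLP for a geodesic word representing the same element~\cite{HLS}.
\end{itemize}
Since $|u|=|v|$, removing a pinch shortens a word. So geodesics have no pinches.

\subsection{Lines and Taut Words}

Let $\TT$ be the Cayley tree of $A$. A \emph{$u$-line} is a coset $x\langle u\rangle$. Its elements are its \emph{stations}, and the bi-infinite geodesic through them is its \emph{track}. We define $v$-lines in the same way. The tracks of two different lines share fewer than $|u|$ edges. Indeed, a common segment of length $|u|$ would make $u$ conjugate to $v^{\pm1}$, or make one of $u,v$ a proper power or conjugate to its own inverse.

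An edge labelled $t$ goes from its \emph{tail} to its \emph{head}. Consider a reduced word $y_0t^{\pm1}y_1\cdots t^{\pm1}y_r$ with \emph{syllables} $y_i\in A$, and draw one syllable as a path in $\TT$. Each end of this path receives a \emph{mark}. The mark is the $u$-line through that end if it is a tail, the $v$-line through it if it is a head, and the vertex itself if it is an end of the word. The word has no pinch exactly when no syllable has the same line as both marks.

Suppose that one mark is a $u$-line $L$ and that the other is $L'\ne L$. The nearest-point projection of $L'$ (its track, if it is a line) to the track of $L$ is a finite segment. Let $z(L,L')$ be the first vertex of this segment in the direction of $u$. Let $s(L,L')$ be the last station of $L$ at or before $z(L,L')$.

\begin{defn}
A reduced word without pinches is \emph{taut} if, in every syllable, every end that is a tail lies at $s(L,L')$. Here $L$ is the mark of that end and $L'$ is the other mark.
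\end{defn}

\begin{lemma}
\label{lem:taut}
Given an SLP, one can compute in polynomial time an SLP for a taut word representing the same element of $G$.
\end{lemma}

\begin{proof}
Start with a geodesic word. Replacing one occurrence of $t$ by $u^jtv^{-j}$, or of $t^{-1}$ by the inverse of this, slides its two ends along their lines and changes no mark. So each tail can be slid to $s(L,L')$ independently of the others, and free reduction then gives a taut word.

The exponent $j$ depends only on the syllable $y$ at the tail and on the letter beyond its other end. To find it, project to $L$ either the vertex $L'$ or the two stations of $L'$ that are $|y|+1$ steps from the end of $y$. This takes a constant number of free reductions and common-prefix computations.

Put the SLP in Chomsky normal form. For a nonterminal $X$, let $\mu_X$ be the factor strictly between its first and last letters $t^{\pm1}$, which is empty if there are fewer than two. For a rule $X\to YZ$, the word $\mu_X$ is a concatenation of some of the following: $\mu_Y$, the last $t^{\pm1}$ of $Y$, one syllable, the first $t^{\pm1}$ of $Z$, and $\mu_Z$. If one of these two letters occurs in $\mu_X$, then both its neighbouring syllables and the letters beyond them lie in $X$. Its slide can therefore be written into the rule for $\mu_X$. The first and last $t^{\pm1}$ of the whole word are handled separately. In total we compute a constant number of slides per rule.
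\end{proof}

\subsection{Ties}

From now on $w_0,\ldots,w_k$ are taut and nonempty, with $k\ge1$ and total length $N$. Trivial generators can be discarded, and the remaining cases are the word problem. Let $Y^0$ consist of $k$ closed paths at a vertex $o$ that spell $w_1,\ldots,w_k$, and a path from $o$ to a new vertex $o'$ that spells $w_0$. We call these paths, and their images in other graphs, the \emph{routes}. The $t$-edges are called \emph{bridges}. The components left when the bridges are removed are called \emph{pieces}.

A \emph{triple} $(e,e',j)$ consists of two bridges of $Y^0$ and an integer. It has two \emph{equations},
\[
\tail(e)\cdot u^j=\tail(e')\qquad\text{and}\qquad\head(e)\cdot v^j=\head(e').
\]
A graph with folded pieces that receives a map from $Y^0$ \emph{satisfies} the triple if both equations hold in it. It is \emph{complete} if it satisfies every triple for which one equation holds.

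For a set $T$ of triples, called \emph{ties}, construct $Y(T)$ from $Y^0$ as follows. For each tie, add paths labelled $u^j$ and $v^j$ that make its equations hold; if $j=0$, identify the endpoints instead. Then fold the pieces. Bridges are not identified with each other.

\begin{defn}
A \emph{move} adds to $T$ a triple for which at least one equation holds in $Y(T)$. The move is \emph{costly} if $j\ne0$. A \emph{state} is a set of ties obtained from the empty set by moves.
\end{defn}

A move needs to add only one path, since the other is already present.

\begin{lemma}
\label{lem:correct}
If $T$ is a state and $Y(T)$ is complete, then $w_0\in H$ if and only if $o=o'$ in $Y(T)$.
\end{lemma}

\begin{proof}
The graph $Y^0$ maps to the coset graph of $H$ in $G$, with $o\mapsto H$ and $o'\mapsto Hw_0$. The coset graph is folded and complete, so the map extends over every move. Thus $o=o'$ implies $w_0\in H$.

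Conversely, if $w_0\in H$, then some path from $o$ to $o'$ has a label that represents $1$. Choose one with the fewest bridges. If it has a bridge, it contains a pinch. Completeness lets us replace the pinch by a path without bridges that has the same endpoints and the same value in $G$, a contradiction. So the path lies in one folded piece and its label is trivial in $A$. Hence $o=o'$.
\end{proof}

\subsection{The Four Phases}

In a folded graph, call a triple with $j\ge1$ \emph{consecutive} if its first equation holds and none of the vertices $\tail(e)\cdot u^i$ with $0<i<j$ is a tail. We also call it consecutive if the same is true with heads and $v$. The algorithm keeps a list of triples, which is initially empty.

\paragraph{Phase I: Tightening the words.} Make the input words taut, using Lemma~\ref{lem:taut}.

\paragraph{Phase II: Folding.} Form a compressed graph from the routes, subdivided at the ends of the bridges named in the list, and the two paths of each listed triple. Apply \Fold{}.

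\paragraph{Phase III: Adding ties.} Find all consecutive triples of the folded graph, naming each bridge by one of its lifts. If some of them are not satisfied, add those to the list and return to Phase II.

\paragraph{Phase IV: Answering.} Report that $w_0\in H$ if and only if $o=o'$.

\medskip
Let $Y_\tau$ be the folded graph after the list has been extended $\tau$ times. Folding two bridges together is a move with $j=0$, followed by the deletion of a duplicate edge. So, up to duplicate bridges, $Y_\tau=Y(T_\tau)$ for a state $T_\tau$ in which any two bridges with a common tail or a common head are tied with $j=0$.

Suppose that one equation of a triple holds in $Y_\tau$. If $j=0$, the triple is satisfied because $Y_\tau$ is folded. Otherwise it, or its reverse $(e',e,-j)$, is a composition of consecutive triples. Consequently $Y_{\tau+1}$ satisfies it, and the graph that reaches Phase IV is complete. The answer is correct by Lemma~\ref{lem:correct}.

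\section{Analysis of the Algorithm}
\label{sec:analysis}

Section~\ref{sec:shape} describes the shape of an arbitrary state. Section~\ref{sec:pass} uses this to bound the cost of one pass through Phases II and III. Section~\ref{sec:passes} bounds the number of passes.

\subsection{The Shape of a State}
\label{sec:shape}

Fix a state $T$. A piece $P$ of $Y(T)$ embeds in the quotient $\widehat P=\pi_1(P)\backslash\TT$, which is $P$ with trees attached. So a reduced path in $\widehat P$ between vertices of $P$ stays in $P$. The \emph{lines of $P$} are the images of the lines of $\TT$. Such a line is \emph{open} if it has infinitely many stations. Otherwise it is \emph{closed}, its \emph{period} is its number of stations, and its track lies in $P$.

Ties can be reversed and composed, with exponents being negated and added. The resulting triples are \emph{implied}, and $Y(T)$ satisfies them. Two bridges are in the same \emph{class} if an implied triple joins them. For a class $E$, the integers $j$ for which $(e,e,j)$ is implied form a group $d_E\mathbb Z$, with $d_E\ge0$ independent of $e\in E$. The class is \emph{thin} if $d_E=0$, and \emph{thick} otherwise.

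Let $Q(T)$ be the graph whose vertices are the pieces and whose edges are the classes. The tails of a class lie on one $u$-line of one piece, and its heads lie on one $v$-line of one piece. Thus each half-edge of $Q(T)$ \emph{lies on} a line. Both lines of a thick class $E$ are closed, and their periods divide $d_E$.

Call a piece \emph{plain} if it is a tree, contains neither $o$ nor $o'$, and has degree two in $Q(T)$.

\begin{lemma}
\label{lem:shape}
In every state the following hold.
\begin{enumerate}
\item A piece that is a tree and contains neither $o$ nor $o'$ has degree at least two. The two half-edges of a plain piece lie on different lines.
\item We have $b(Q(T))\le k$. The number of non-plain pieces, the sum of their degrees, and the sum of their Betti numbers are all $\OO(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a piece $P$ contains neither $o$ nor $o'$, then some route passes through it. Lift that syllable to $\TT$. Its marks are different lines. If $P$ is a tree, then $\widehat P=\TT$, and part 1 follows. If $b(P)=1$, then the two half-edges used by the route cannot both be thick, since both tracks would then be the axis of the cyclic group $\pi_1(P)$. So in this case $P$ has a thin half-edge.

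Let $M$ be $Y(T)$ with a disc attached for each tie, along its two bridges and its two paths. We use rational homology. Initially $H_1$ has dimension $k$. A move attaches a path together with a disc that runs over it once, and then folds. (When $j=0$, the path is an unlabelled edge that is then collapsed.) None of this increases the dimension, so $\dim H_1(M)\le k$. Since the pieces are connected, $H_1(M)$ maps onto $H_1(Q(T))$. Hence $b(Q(T))\le k$.

As $1$-chains, the boundaries of the discs add when ties are composed. For a class with $m_E$ bridges, they are therefore spanned by the boundaries of $m_E-1$ ties that connect the class, together with that of $(e,e,d_E)$ if the class is thick. Also $b(Y(T))=1+\sum_P(b(P)-1)+\sum_Em_E$. Subtracting, we find that $\dim H_1(M)$ is at least $1+\sum_P(b(P)-1)$ plus the number of thin classes. If $\theta_P$ is the number of thin half-edges at $P$, this says that
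\[
\sum_P\left(b(P)-1+\frac{\theta_P}{2}\right)\le k-1 .
\]
A plain piece contributes $0$ to the sum. At most two pieces contain $o$ or $o'$, and each contributes at least $-1$. By the first paragraph, every other piece contributes at least $1/2$. So there are at most $2k+4$ non-plain pieces, and the same inequality bounds the sum of their Betti numbers by $\OO(k)$. The bound on their degrees follows from $\sum_P(\deg P-2)=2b(Q(T))-2$.
\end{proof}

The next lemma is where tautness is used. Let $n_E$ be the number of distinct tails of the bridges in a class $E$.

\begin{lemma}
\label{lem:tails}
In every state, $\sum_E(n_E-1)=\OO(k^2)$.
\end{lemma}

\begin{proof}
Let $P$ be the piece that contains the tails of $E$. If $P$ is plain, then every route through a bridge of $E$ has a syllable in $P$ whose marks are the lines $L$ and $L'$ of the two half-edges of $P$. Every tail of $E$ is then $s(L,L')$, so $n_E=1$.

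By Lemma~\ref{lem:shape}, only $\OO(k)$ classes remain. It suffices to show that a non-plain piece $P$ contains $\OO(k)$ distinct tails. Let $P^+\subseteq\widehat P$ be the union of $P$ and the tracks of the lines of its half-edges. This graph has Betti number $b(P)$ and at most $2\deg P$ ends. Each of its vertices lies on one of these tracks or on a syllable, so only $o$ and $o'$ can have degree less than two. Hence $P^+$ has $\OO(k)$ vertices of degree at least three.

Take a tail in $P$, and lift its syllable to $\TT$, with marks $L$ and $L'$. At $z(L,L')$, either the syllable or the track of $L'$ branches off from the track of $L$, unless $z(L,L')$ is the vertex $L'$ itself. So the image of $z(L,L')$ is $o$, $o'$, or a vertex of degree at least three in $P^+$. The tail is joined to this image by one of the $|u|$ proper prefixes of $u$. This leaves $\OO(k)$ possibilities.
\end{proof}

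\subsection{The Cost of One Pass}
\label{sec:pass}

\begin{lemma}
\label{lem:pass}
The graph $Y_\tau$ has $\OO(k^2)$ consecutive triples. It and they can be computed in time polynomial in $\tau$ and the input size.
\end{lemma}

\begin{proof}
The graph $Y_\tau$ has $n_E$ bridges in each class $E$ of $T_\tau$. Lemmas~\ref{lem:shape} and~\ref{lem:tails} give
\[
b(Y_\tau)=b(Q(T_\tau))+\sum_Pb(P)+\sum_E(n_E-1)=\OO(k^2).
\]
Every vertex other than $o$ and $o'$ is interior to a route or to an added path, and these spell reduced words. So only $o$ and $o'$ can be leaves, and there are $\OO(k^2)$ vertices of degree at least three. Call these vertices, together with $o$ and $o'$, \emph{special}.

The path $u^j$ of a triple that is consecutive on the tail side contains a special vertex. Otherwise a route through $e$ would be forced to follow this path and then $e'$, and would contain a pinch. For a given vertex and a given position in $u$, at most two such paths contain that vertex in that position. The same holds on the head side. This proves the first claim.

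To find the triples, start at each node in each position of $u$ and of $v$. Follow the periodic word in both directions, one strand at a time, until it cannot be continued or a node recurs in the same position. Each strand costs one common-prefix computation. A tail or head inside a strand has degree two, so the walk cannot pass it. Hence only the nodes and the two last vertices of the walk need to be inspected. We test the other equation of each triple with \Read{}.

The exponent of a consecutive triple is at most the number of vertices of $Y_\tau$. So a pass multiplies the total length of the graph given to \Fold{} by $\OO(k^2)$, and all exponents have $\OO(\log N+\tau\log(k+1))$ bits. That graph has $\OO(k+\tau k^2)$ strands, each labelled by a factor of an input word or a power of $u$ or $v$. Lemma~\ref{lem:fold} completes the proof.
\end{proof}

\subsection{The Number of Passes}
\label{sec:passes}

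The algorithm makes all available costly moves at once. It is therefore at least as fast as any sequential schedule of moves, and the schedule need not be computed.

\begin{lemma}
\label{lem:dominate}
Suppose that a state $T^*$ with $Y(T^*)$ complete can be reached with $R$ costly moves and any number of other moves. Then the algorithm extends its list at most $R$ times.
\end{lemma}

\begin{proof}
If a graph with folded pieces satisfies all ties of $T$, then the map to it from $Y^0$ extends to $Y(T)$. Every equation that holds in $Y(T)$ then holds in that graph.

Suppose the list is extended $R$ times. By the remarks after Phase IV and induction on the number of moves, $Y_\tau$ satisfies every state reached with at most $\tau$ costly moves, for each $\tau\le R$. So $Y_R$ satisfies $T^*$. The same induction shows that the complete graph $Y(T^*)$ satisfies every state, and in particular $T_R$. Thus the same equations hold in $Y_R$ and in $Y(T^*)$. Hence $Y_R$ is complete, and Phase III adds nothing more.
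\end{proof}

We obtain a good schedule from Theorem~\ref{thm:rounds}. To \emph{join} two half-edges that lie on the same line, we add a tie between a bridge of one and a bridge of the other. Among the triples whose equation on that line holds, we choose one with $|j|$ least.

Call a state \emph{tight} if no two thick half-edges lie on the same line, and both lines of each thick class $E$ have period exactly $d_E$. Any state can be made tight by repeating two kinds of moves. The first joins two thick half-edges on the same line. The second, a \emph{reduction}, applies when a line of a thick class $E$ has period $p\ne d_E$, and adds the tie $(e,e,p)$ for some $e\in E$. This replaces $d_E$ by a proper divisor. The process terminates, since each move lowers the number of classes or some $d_E$.

Let $Q^*(T)$ be obtained from $Q(T)$ by contracting all thick edges. Its anchors are the vertices that contain $o$, $o'$, or a piece that is not a tree. Making a state tight does not change $Q^*(T)$ or its anchors. We define two kinds of conflicts.

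\begin{itemize}
\item Two thin half-edges on the same open line form a conflict. We resolve it by joining them.
\item A thin half-edge on a closed line is a conflict by itself. If a thick half-edge lies on that line, we join the two. Otherwise we \emph{push}: we add $(e,e,p)$, where $e$ is a bridge of the class and $p$ is the period of the line.
\end{itemize}
After resolving a conflict we make the state tight.

\begin{lemma}
\label{lem:system}
The tight states, with the graphs $Q^*(T)$, form a folding system. Regular steps need no further moves to restore tightness. If a tight state has no conflict, then $Y(T)$ is complete.
\end{lemma}

\begin{proof}
A piece with a closed line is not a tree, so single conflicts occur at anchors. The two halves of one class lie on lines of different types, so a pair involves two different edges. Property (F0) is part 1 of Lemma~\ref{lem:shape}.

Resolving a pair merges two thin classes into one thin class, and merges their far pieces. Resolving a single conflict makes the class thick, so its edge is contracted in $Q^*$. In either case only the pieces at the far ends change. Suppose that the step is not of the form called regular in (F1). Then either two anchors merge, or $b(Q^*)$ falls by one while at most one anchor is created. So the weight falls.

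In a regular step, one of two things happens. In a join, a piece that is a tree is attached to another piece $P$ and folded. This changes neither $\widehat P$ nor the lines already in use in $P$, and it leaves $d_E$ unchanged for a thick class $E$ taking part. In a push, a piece that is a tree acquires the fundamental group $\langle v^p\rangle$ or $\langle u^p\rangle$, based at an end of $e$. Both lines of the new thick class then have period $p$, and no other thick half-edge lies on them. In both cases the state is still tight and the anchors are the images of the old ones. This proves (F1).

In the situation of (F2), the tree in question is the piece at the end of $f$ outside $S$. It carries no half-edge of $S$. The half-edges of $S$ therefore still lie on pairwise different open lines, which proves (F2).

Finally, suppose there is no conflict, and that one equation of $(e,e',j)$ holds. The corresponding half-edges lie on the same line. If this line is open, both are thin. If it is closed, both are thick. In either case they are the same half-edge, of a class $E$ say, so some triple $(e,e',j')$ is implied. If the line is open, then $j=j'$. If it is closed, then its period is $d_E$ and $j\equiv j'\pmod{d_E}$. So $(e,e',j)$ is implied, and hence satisfied.
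\end{proof}

A round of the heuristic may absorb exponentially many edges. The next lemma shows that almost all of these absorptions cost nothing.

\begin{lemma}
\label{lem:roundcost}
A round makes $\OO(k^2)$ costly moves, not counting those that restore tightness after a break.
\end{lemma}

\begin{proof}
Apart from the step that ends the round, every step absorbs an edge $f$ whose far piece is a tree outside $S$. Call a class \emph{old} if it is thick or belongs to $S$. During absorptions, the pieces that meet old classes keep their graphs $\widehat P$. So old classes do not merge with each other, and none of their numbers $n_E$ decreases.

Each push creates a thick class. Thick classes meet only non-plain pieces, so by Lemma~\ref{lem:shape} there are $\OO(k)$ pushes.

Any other absorption joins $f$ to an old class $E$. If the move is costly, then by the choice of $j$ the tied bridge of $f$ ends at a station of the shared line at which no bridge of $E$ ends. The two lines of $E$ are both open or both of period $d_E$. Thus, for $e\in E$, the rule $\tail(e)\cdot u^i\leftrightarrow\head(e)\cdot v^i$ is a bijection between their stations. Every bridge of the class joins corresponding stations. So, whichever of the two lines is the shared one, the new bridge has a new tail and $n_E$ increases.

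The number of these costly moves is therefore at most $\sum_E(n_E-1)$, evaluated after the last absorption. By Lemma~\ref{lem:tails}, this is $\OO(k^2)$.
\end{proof}

\begin{thm}
\label{thm:moves}
A state $T^*$ with $Y(T^*)$ complete can be reached with $\OO(k^7\log N)$ costly moves.
\end{thm}

\begin{proof}
The empty state is tight. Its graph $Q^*$ has at most $N$ edges, Betti number at most $k$, and at most two anchors. By Theorem~\ref{thm:rounds} and Lemma~\ref{lem:system}, the heuristic reaches a complete graph in $\OO(k^3\log N)$ rounds with $\OO(k)$ breaks. There are always $\OO(k)$ thick classes, so restoring tightness takes $\OO(k)$ joins per break. By Lemma~\ref{lem:roundcost}, the number of costly moves other than reductions is $\Lambda=\OO(k^5\log N)$.

It remains to count reductions. In a join or a push, $|j|$ is at most the number of vertices of $Y(T)$. Such a move multiplies the number of vertices by at most $1+|u|$, and creates no vertex if $j=0$. A reduction adds a path along a closed track that is already present, so it creates no vertex either. There are thus never more than $2N(1+|u|)^\Lambda$ vertices.

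A thick class is created only by a push, when $d_E$ is a period and so at most the number of vertices. Afterwards $d_E$ can only be replaced by a divisor. Hence $\sum_E\log d_E=\OO(k(\Lambda+\log N))$ at all times, where the sum is over thick classes. While tightness is being restored, joins do not increase this sum, and each reduction lowers it by at least one. Over $\OO(k)$ breaks there are $\OO(k^2(\Lambda+\log N))=\OO(k^7\log N)$ reductions.
\end{proof}

\begin{thm}
\label{thm:hnn}
The fully compressed subgroup membership problem in $G$ is solvable in deterministic polynomial time.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:taut}, Phase I takes polynomial time, so $\log N$ is polynomial in the input size. Lemma~\ref{lem:dominate} and Theorem~\ref{thm:moves} bound the number of passes by $\OO(k^7\log N)$. Each takes polynomial time by Lemma~\ref{lem:pass}.
\end{proof}

\subsection{Surface Groups}
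\label{sec:main}

Write $[x,y]=xyx^{-1}y^{-1}$, and let $\Gamma_g=\langle x_1,y_1,\ldots,x_g,y_g\mid[x_1,y_1]\cdots[x_g,y_g]\rangle$. We have now assembled everything needed for the main result.

\begin{thm}
\label{thm:main}
The fully compressed subgroup membership problem, with any number of generators, is solvable in deterministic polynomial time in the following groups:
\begin{enumerate}
\item any fixed amalgam $A_1*_{u=v}A_2$ of free groups of finite rank, where $u$ and $v$ are nontrivial and are not proper powers;
\item the groups $\Gamma_g$, where $g\ge2$ is part of the input and is written in unary;
\item any fixed group with a subgroup of finite index as in part 1 or 2, and in particular every cocompact Fuchsian group and the fundamental group of every closed hyperbolic surface.
\end{enumerate}
In part 2, the index of $H$ can also be computed in polynomial time.
\end{thm}

\begin{proof}
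For part 1, conjugate so that $u$ and $v$ are cyclically reduced. Replace each generator of $A_1$ by a product of $|v|$ new generators, and each generator of $A_2$ by a product of $|u|$ new generators. This embeds $A_i$ as a free factor of a free group $A_i'$. The images $u'$ and $v'$ are cyclically reduced, have the same length, are not proper powers, and use disjoint alphabets. The group $\langle A_1'*A_2',t\mid t^{-1}u't=v'\rangle$ is isomorphic to $(A_1'*_{u'=v'}A_2')*\mathbb Z$, so it contains the amalgam. A fixed embedding can be applied to an SLP letter by letter. Now use Theorem~\ref{thm:hnn}.

For part 2, the group $\Gamma_2=\langle x,y,z,s\mid[x,y][z,s]\rangle$ is an amalgam as in part 1. Map it to $\mathbb Z/(g-1)$ by sending $s$ to $1$ and the other generators to $0$. By the Reidemeister--Schreier method, the kernel is $\Gamma_g$. Its standard pairs of generators are $(s^ixs^{-i},s^iys^{-i})$ for $i=g-2,\ldots,0$, followed by $(z,s^{g-1})$. These words have length $\OO(g)$.

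A subgroup of finite index $d$ in $\Gamma_g$ has first Betti number $2d(g-1)+2$, so $d<k$ if it has $k$ generators. To compute the index, enumerate the cosets of $H$ by breadth-first search, comparing representatives by membership queries. Stop when the search closes up or has found more than $k$ cosets.

For part 3, let $\Gamma$ be the subgroup of finite index. Compute the permutation of the right cosets of $\Gamma$ induced by each nonterminal. This gives the orbit of the trivial coset under $H$, a transversal for $H\cap\Gamma$ in $H$, and SLPs for the $\OO(k)$ Schreier generators of $H\cap\Gamma$. If the coset of $w_0$ is not in the orbit, answer no. Otherwise multiply $w_0$ by the inverse of its transversal element, and test whether the product lies in $H\cap\Gamma$. The SLPs are rewritten over the generators of $\Gamma$ by making one copy of each nonterminal for each coset.
\end{proof}

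The theorem also applies to inputs that are not compressed.

\begin{cor}
Fix $g\ge2$ and an automorphism $\phi$ of $\Gamma_g$. Given words in the generators of $\Gamma_g\rtimes_\phi\mathbb Z$ that represent elements $w_0,\ldots,w_k$ of the fibre $\Gamma_g$, one can decide in polynomial time whether $w_0\in\langle w_1,\ldots,w_k\rangle$.
\end{cor}

\begin{proof}
A word of length $n$ that represents an element of the fibre equals a product of at most $n$ elements $\phi^i(x)^{\pm1}$, where $x$ is a generator and $|i|\le n$. As observed by Schleimer~\cite{Schl}, such a product has an SLP of size $\OO(n)$, with one nonterminal for each $\phi^i(x)^{\pm1}$. Apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
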